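# When is the fermionic projector a Hadamard state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Finster–Reintjes construction assigns a distinguished state of the Dirac field to every spacetime with the strong mass oscillation property. We prove a universal bound which shows that the weak and strong mass oscillation properties are equivalent on every globally hyperbolic spacetime. We then prove that the state exists and is Hadamard on a large class of curved spacetimes, with no symmetry, smallness or limiting metric. The acceleration bound in this theorem is sharp. Finally, on a generic asymptotically de Sitter spacetime the state exists but is not Hadamard. Near de Sitter space, under the null energy condition, it can be Hadamard only if the curvature is constant.

## 1. Introduction

### 1.1 The construction

Let $(M,g)$ be a four-dimensional globally hyperbolic spin manifold. By [BS] we may write
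$$M=\mathbb R\times\Sigma,\qquad g=N^2(dt^2-h_t),$$
with Cauchy surfaces $\Sigma_t=\{t\}\times\Sigma$. Let $\mathcal D=i\gamma^j\nabla_j+\mathcal B$, where the smooth potential $\mathcal B$ is symmetric for the spin inner product $\prec\cdot|\cdot\succ$. Let $\mathscr H_m$ be the Hilbert space of solutions of $(\mathcal D-m)\psi=0$, with
$$(\psi|\phi)_m=2\pi\int_{\Sigma_t}\prec\psi|\beta\phi\succ .$$
Here $\beta$ is Clifford multiplication by the future unit normal.

Fix $I=(m_L,m_R)$ with $0<m_L<m_R<\infty$, and put $\mathscr H=\int_I^\oplus\mathscr H_m\,dm$. Let $\mathscr H^\infty\subset\mathscr H$ consist of the families with Cauchy data in $C_c^\infty(\Sigma\times I)$. For such families set
$$\mathfrak p\psi=\int_I\psi_m\,dm,\qquad q(\psi,\phi)=\int_M\prec\mathfrak p\psi|\mathfrak p\phi\succ .$$
Both mass oscillation properties of [FR] require the last integrand to be in $L^1(M)$.

- The *weak* property requires $|q(\psi,\phi)|\le c(\psi)\|\phi\|$ and
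$$q(m\psi,\phi)=q(\psi,m\phi).\tag{1}$$
- The *strong* property (SMOP) requires $|q(\psi,\phi)|\le c\int_I\|\psi_m\|\|\phi_m\|\,dm$.

By [FR, Thm. 4.2], SMOP holds if and only if $q$ is bounded on $\mathscr H$ and satisfies (1). It is also equivalent to the existence of uniformly bounded operators $S_m$ with
$$q(\psi,\phi)=\int_I(\psi_m|S_m\phi_m)_m\,dm.\tag{2}$$
The *fermionic signature operator* $S_m$ is fixed for each $m$ by continuity of the integrand. The *fermionic projector (FP) state* is the pure quasi-free state defined by the projection $Q_m=1_{[0,\infty)}(S_m)$.

Let $k_m$ be the causal fundamental solution, normalized by $(\psi|k_mf)_m=\int_M\prec\psi|f\succ$. Let $\mathcal N^\pm$ be the set of null covectors $\zeta$ with $\mp\zeta(\partial_t)>0$. The state defined by a projection $Q$ is *Hadamard* [SV, GS2] if
$$\mathrm{WF}'(Qk_m)\subset\mathcal N^+\times\mathcal N^+,\qquad \mathrm{WF}'((1-Q)k_m)\subset\mathcal N^-\times\mathcal N^- .$$

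### 1.2 Previous results

Drago and Murro [DM] point out two problems: SMOP has to be checked case by case, and it is not known in general whether the FP state is Hadamard. They introduce modified weak and strong properties, and their Hadamard statement assumes that the FP states are Hadamard.

SMOP and the Hadamard property have both been proved for:

- ultrastatic spacetimes [FR];
- Minkowski space with a potential decaying faster than $|t|^{-2}$, under the smallness condition $\int\sup|\mathcal B(t)|\,dt<\sqrt2-1$ [FMR];
- plane electromagnetic waves [FR2];
- exact de Sitter space [DFMR].

Spherically symmetric black holes, where SMOP fails, are treated by separation of variables in [FRö, FK]. The known non-Hadamard examples [FL] concern the finite-lifetime construction, which does not use mass oscillation. In [FMR] the hope is expressed that the infinite-lifetime construction gives Hadamard states "even in generic globally hyperbolic space-times".

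For the in and out vacua, which are in general different states, Gérard and Stoskopf [GS2] proved the Hadamard property on asymptotically static spacetimes. Molodyk [Mo] proved it for Klein–Gordon fields on radiative asymptotically flat spacetimes.

### 1.3 New results

Let $q_T$ be the integral defining $q$, restricted to $|t|\le T$. For $\psi\in\mathscr H^\infty$ put
$$\hat\psi(\cdot,s)=\frac1{\sqrt{2\pi}}\int_Ie^{ims}\psi_m\,dm,\qquad \rho_t[a,b]=\int_a^b\|\hat\psi(\cdot,s)\|^2_{L^2(\Sigma_t)}\,ds .$$
The variable $s$ is proper time in the sense of Fock and Stueckelberg.

**Theorem A.** *On every globally hyperbolic spacetime, for every $\mathcal B$ and $T$,*
$$|q_T(\psi,\phi)|\le\|\psi\|\,\|\phi\|.$$
*Hence the weak and strong mass oscillation properties are equivalent, and they imply $\|S_m\|\le1$. The two modified properties of [DM] are also equivalent to each other. If the integrands of $q$ are in $L^1(M)$, then SMOP holds if and only if $\rho_T[a,b]-\rho_{-T}[a,b]\to0$ as $T\to\infty$, for all $\psi\in\mathscr H^\infty$ and all real $a<b$.*

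The next theorem makes assumptions only for $|t|\ge t_0$, for some $t_0\geq1$. Norms and $\nabla$ refer to $h_t$.

**(H1)** Each $h_t$ is complete, $1/N$ is bounded, and for all $j,k\ge0$,
$$|\nabla^k\mathrm{Riem}(h_t)|\le C_k,\qquad |\nabla^k\partial_t^jh|+|\nabla^k\partial_t^jN|+|\nabla^k\partial_t^j\mathcal B|\le C_{jk}|t|^{-j}.$$

**(H2)** $t\,\partial_th\ge-2\kappa h$ for some $\kappa\in[0,1)$.

**(H3)** $\sup\,(N^{-2}|\nabla N|+2|\mathcal B|)<2m_L$.

The quantity $N^{-2}|\nabla N|$ is the proper acceleration of the observers moving along $\partial_t$.

**Theorem B.** *Under (H1)–(H3), SMOP holds on $I$. For every $m\in I$, the positive spectral projections of the instantaneous Dirac Hamiltonian, regarded as operators on $\mathscr H_m$, converge in norm to projections $P_m^{\rm in}$, $P_m^{\rm out}$ as $t\to-\infty$, $+\infty$. Moreover*
$$S_m=P^{\rm in}_m+P^{\rm out}_m-1,$$
*and the in, out and FP states are all Hadamard.*

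This covers asymptotically static spacetimes obeying (H3), with arbitrarily slow power-law convergence. It also covers ends with no limiting metric: power-law expanding cosmologies, expanding Milne and Kasner ends, and their inhomogeneous deformations. The region $|t|\le t_0$ is unrestricted. Gravitational radiation near null infinity does not satisfy (H1) and is not treated here. In §4.5 we also remove the smallness condition from the theorem of [FMR].

The constant $2$ in (H3) cannot be increased.

**Theorem C.** *Let $\Sigma=(\mathbb R/2\pi\mathbb Z)^3$ with the periodic spin structure, let $\mathcal B=0$, and let*
$$N=(2-\sin r)^{-1},\qquad h=dr^2+(2-\cos r)^{-2}(dy_1^2+dy_2^2).$$
*This spacetime is static and $\sup N^{-2}|\nabla N|=1$. For $m>1/2$ the FP state is the ground state. On every interval $I$, the limit $q=\lim q_T$ exists and has the form (2), with $S_m$ strongly continuous outside a countable set. For all $m<1/2$ outside that set, the FP state is not Hadamard.*

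Call $(M,g)$ *asymptotically de Sitter* if $M$ is the interior of $[\eta_-,\eta_+]\times\Sigma$, with $\Sigma$ closed, and
$$g=\Omega^{-2}(d\eta^2-h_\eta).$$
Here $h_\eta$ and $\Omega$ are smooth up to the boundary, $\Omega>0$ in $M$, and $\Omega=0$, $|\partial_\eta\Omega|=1$ on $\mathscr I^\pm=\{\eta=\eta_\pm\}$. De Sitter space is $[0,\pi]\times S^3$ with the round metric and $\Omega=\sin\eta$. Consider the refocusing condition:

**(R)** Any two light rays that leave a point of $\mathscr I^-$ in opposite spatial directions reach a common point of $\mathscr I^+$, from opposite spatial directions.

**Theorem D.** *Let $(M,g)$ be asymptotically de Sitter and $\mathcal B=0$.*

1. *SMOP holds on every $I$.*
2. *If the FP state is Hadamard for some $m>0$, then (R) holds.*
3. *(R) fails for a $C^\infty$-open and dense set of families $(h_\eta)$.*
4. *If $(h,\Omega)$ is sufficiently $C^3$-close to de Sitter space, $\mathrm{Ric}(\ell,\ell)\ge0$ for all null $\ell$, and (R) holds, then $g$ has constant curvature.*

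Thus SMOP does not imply the Hadamard property, and the hope of [FMR] fails in this class. By Friedrich's stability theorem [Fr], part 4 applies to all sufficiently small smooth vacuum perturbations of de Sitter space. Unless such a perturbation is locally de Sitter, its FP state is non-Hadamard for every $m>0$.

## 2. Preliminaries

We use the standard Hamiltonian form [BGM, GS2]. Rescale conformally to $dt^2-h_t$, identify spinors by parallel transport along $\partial_t$, and multiply by the square root of the volume density. (This transport also defines $\partial_t\mathcal B$ in (H1).) Spinor fields $\psi,\phi$ become functions $u(t),v(t)$ with values in a fixed $L^2$ space $\mathfrak h$, and the Dirac equation becomes
$$i\partial_tu=H_m(t)u,\qquad H_m(t)=D_t+N\beta(m-\mathcal B).$$
Here $D_t$ is the Dirac operator of $h_t$, $\beta=\beta^*=\beta^{-1}$ is constant, and $D_t\beta=-\beta D_t$. We have
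$$(\psi|\phi)_m=2\pi\langle u,v\rangle,\qquad q_T(\psi,\phi)=\int_{-T}^T\langle\mathfrak pu,N\beta\,\mathfrak pv\rangle\,dt .$$

Call an orthogonal projection $Q$ on $\mathscr H_m$ *splitting* if all solutions in its range have wave front set in $\mathcal N^+$, and all solutions in its kernel have wave front set in $\mathcal N^-$.

**Lemma 1.**

(a) *A splitting projection defines a Hadamard state.*

(b) *If $P_1,P_2$ are splitting, so is $1_{[0,\infty)}(P_1+P_2-1)$.*

(c) *If $\Sigma$ is compact and $Q$ defines a Hadamard state, then $Q-1_{[0,\infty)}(D_t)$ is compact on Cauchy data at time $t$.*

*Proof.* (a) This is the argument of [SVW]. Let $f_\zeta=e^{i\zeta\cdot x}\varphi$, with $\varphi$ a test spinor in a chart. Let $\zeta$ range over a closed cone that avoids $\mathcal N^+$ over $\operatorname{supp}\varphi$. Then $(\psi|Qk_mf_\zeta)_m$ decays rapidly for each $\psi$. By uniform boundedness, so does $\|Qk_mf_\zeta\|$. This norm is polynomially bounded for all $\zeta$, so Cauchy–Schwarz applied to $(Qk_mf|Qk_mf')_m$ gives the first inclusion. The same argument applies to $1-Q$.

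(b) Let $S=P_1+P_2-1$. On the spectral subspace $S\ge0$, the operator $1+S=P_1+P_2$ is invertible. So this subspace lies in $\operatorname{Ran}P_1+\operatorname{Ran}P_2$. On the complement use $1-S=(1-P_1)+(1-P_2)$.

(c) Two Hadamard states differ by a smooth kernel. By [GS1], there is one whose Cauchy covariance is pseudodifferential with the principal symbol of $1_{[0,\infty)}(D_t)$. ∎

## 3. Proof of Theorem A

The function $\hat u(t,s)$ is spatially compact and Schwartz in $s$. It satisfies $\partial_t\hat u=-iH_0(t)\hat u-N\beta\,\partial_s\hat u$. Since $H_0(t)$ is symmetric,
$$\partial_t\langle\hat u,\hat v\rangle+\partial_s\langle\hat u,N\beta\hat v\rangle=0 .$$
Define $\Theta_t$ on $\mathscr H$ by
$$(\psi|\Theta_t\phi)=2\pi\int_0^\infty\langle\hat u(t,s),\hat v(t,s)\rangle\,ds .$$
Plancherel's theorem gives $0\le\Theta_t\le1$. Integrate the conservation law over $s>0$, $|t|\le T$, and use $\mathfrak pu=\sqrt{2\pi}\,\hat u|_{s=0}$. This gives
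$$q_T(\psi,\phi)=(\psi|(\Theta_T-\Theta_{-T})\phi),\tag{3}$$
which proves the bound.

The bound passes to $q$ whenever $q$ is defined. Together with (1) it gives SMOP by [FR, Thm. 4.2], with $\|S_m\|\le1$. The same holds on the smaller domains allowed in [FR]. The modified properties of [DM] are the one-sided and two-sided bounds for $q$ composed with a multiple of an isometry into $\mathscr H^\infty$. Both therefore hold as soon as the integrals exist.

Finally, multiplying $\psi_m$ by $e^{iam}$ translates $s$. So (3) gives
$$q(e^{iam}\psi,e^{iam}\psi)-q(e^{ibm}\psi,e^{ibm}\psi)=2\pi\lim_{T\to\infty}\big(\rho_T[a,b]-\rho_{-T}[a,b]\big).$$
Invariance of the bounded form $q$ under the group $e^{iam}$ is equivalent to (1). ∎

## 4. Proof of Theorem B

We work on $t\ge t_0$, and all estimates are uniform in $m\in\bar I$. By (3), the main task is to show that positive energy solutions escape to $s=+\infty$ and negative energy solutions to $s=-\infty$.

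### 4.1 An operator calculus

Since $|[D_t,N]|=|\nabla N|$ pointwise, (H3) gives
$$G:=\partial_m(H^2)=HN\beta+N\beta H=2mN^2+[D_t,N]\beta-N^2(\mathcal B+\beta\mathcal B\beta)\ge c>0.\tag{4}$$
Hence $\|Hu\|\ge c'\|u\|$. Put
$$E=|H|,\qquad P=1_{(0,\infty)}(H),\qquad \|u\|_r=\|E^ru\|,$$
and let $\mathfrak h^r$ be the corresponding scale of spaces.

By completeness, all powers of $H$ are essentially self-adjoint on $C_c^\infty$. By (H1) and the Lichnerowicz formula, for $r\in\mathbb N$ the norm $\|\cdot\|_r$ is equivalent to the covariant Sobolev norm of $h_t$, uniformly in $(t,m)$. The spaces $\mathfrak h^r$ do not depend on $(t,m)$, although their norms do.

Let $\mathcal O^{k,l}$ be the class of families $X_m(t)$ of operators on $\bigcap_r\mathfrak h^r$ that are strongly smooth in $(t,m)$ and satisfy
$$\|\partial_t^j\partial_m^iXu\|_r\le C_{ijr}\,t^{l-j}\|u\|_{r+k}\qquad(i,j\ge0,\ r\in\mathbb R).$$
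Both indices add under composition.

The variation of the Dirac operator is a first order operator with coefficients linear in $\partial_th$ and $\nabla\partial_th$ [BGM]. By iteration and (H1), $\partial_t^jH$ is a first order operator whose coefficients and all their covariant derivatives are $O(t^{-j})$. Thus $H\in\mathcal O^{1,0}$ and $G\in\mathcal O^{0,0}$.

The equation $EX+XE=Y$ has the unique solution
$$\Gamma Y=\int_0^\infty e^{-\tau E}Ye^{-\tau E}\,d\tau=\frac1{2\pi}\int_{\mathbb R}(E+i\lambda)^{-1}Y(E-i\lambda)^{-1}\,d\lambda .$$

**Lemma 2.** *We have $E\in\mathcal O^{1,0}$, $P\in\mathcal O^{0,0}$ and $\Gamma\mathcal O^{k,l}\subset\mathcal O^{k-1,l}$. Moreover $\partial_mE\in\mathcal O^{-1,0}$ and $\partial_mE\ge\frac c2E^{-1}$.*

*Proof.* Fix $(t,m)$ and put $\Delta_j=1_{[2^j,2^{j+1})}(E)$. By Schur's test, $Y$ is bounded $\mathfrak h^{r+k}\to\mathfrak h^r$ for all $r$ if and only if $\|\Delta_iY\Delta_j\|\le C_p2^{kj-p|i-j|}$ for all $p$. Also
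$$\|\Delta_i(\Gamma Y)\Delta_j\|\le(2^i+2^j)^{-1}\|\Delta_iY\Delta_j\|.$$
So $\Gamma$ lowers the order by one, with uniform bounds.

The formula $E=\frac2\pi H^2\int_0^\infty(H^2+\lambda^2)^{-1}d\lambda$ shows that $E\in\mathcal O^{2,0}$. Differentiating $E^2=H^2$ gives, for $\alpha\neq0$,
$$\partial^\alpha E=\Gamma\Big(\partial^\alpha(H^2)-\sum_{0<\alpha'<\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha'}E\,\partial^{\alpha-\alpha'}E\Big).$$
By induction $E\in\mathcal O^{1,0}$, and then $P=\frac12(1+EH^{-1})\in\mathcal O^{0,0}$.

For $Y\in\mathcal O^{k,l}$, the resolvent formula for $\Gamma$ gives $X=\Gamma Y\in\mathcal O^{k,l}$. Differentiating $EX+XE=Y$ and arguing by induction in the same way gives $X\in\mathcal O^{k-1,l}$.

Finally, $\partial_mE=\Gamma G\ge c\,\Gamma1=\frac c2E^{-1}$. ∎

Write $\mathcal LX=\partial_tX+i[H,X]$. The next lemma is a superadiabatic construction in the manner of [Ne, GS2]. Each step gains both a derivative and a power of $t$.

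**Lemma 3.** *For each $L\ge0$ there is a family of orthogonal projections $\Pi$ with $\Pi-P\in\mathcal O^{-1,-1}$ and $R:=\mathcal L\Pi\in\mathcal O^{-L,-L-1}$.*

*Proof.* For $L=0$ take $\Pi=P$. Suppose that $\Pi$ works for $L$. Since $\mathcal L$ is a derivation, $\Pi R\Pi=(1-\Pi)R(1-\Pi)=0$. So $R$ agrees with $R'=PR(1-P)+(1-P)RP$ modulo $\mathcal O^{-L-1,-L-2}$.

Put $Y=\Gamma(i(2P-1)R')\in\mathcal O^{-L-1,-L-1}$. It is self-adjoint and off-diagonal with respect to $P$, and $i[H,Y]=-R'$. The operator $X=[Y,P]$ is skew-adjoint and satisfies $[X,P]=Y$. Hence $\Pi'=e^X\Pi e^{-X}$ equals $\Pi+Y$ modulo $\mathcal O^{-L-2,-L-2}$. Therefore
$$\mathcal L\Pi'\in R-R'+\partial_tY+\mathcal O^{-L-1,-L-2}=\mathcal O^{-L-1,-L-2}.\qquad∎$$

From now on $L\ge1$. The symmetric operator $H-2(1-\Pi)H(1-\Pi)$ agrees with $H$ on $\operatorname{Ran}\Pi$, and it equals $E+B$ with $B\in\mathcal O^{0,-1}$. So if $u$ solves the Dirac equation, then $w=\Pi u$ satisfies
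$$i\partial_tw=Hw+iRu=(E+B)w+iRu.\tag{5}$$
Likewise $(1-\Pi)u$ satisfies an equation of the same form with $-E$ in place of $E$.

### 4.2 Growth of Sobolev norms

**Lemma 4.** *For $k\in\mathbb N$ the propagator satisfies $\|U(t,t')f\|_k\le C\max(t,t')^{C_k}\|f\|_k$. For families in $\mathscr H^\infty$ we have $\|u_m(t)\|_k^2\le C\,t^{2k\kappa+1}$.*

*Proof.* For spatially compact smooth solutions,
$$\frac d{dt}\|u\|_k^2=\langle u,\partial_t(H^{2k})u\rangle=O(t^{-1})\|u\|_k^2 .$$
The first claim follows by Gronwall's inequality and density.

The differential operator $Z=\partial_t(H^2)$ has scalar principal symbol. Hence $[H,Z]\in\mathcal O^{2,-1}$, and
$$\partial_t(H^{2k})\in kH^{k-1}ZH^{k-1}+\mathcal O^{2k-1,-1}.$$
By (H2), the principal symbol of $2\kappa t^{-1}H^2-Z$ is nonnegative. One integration by parts gives $t\langle v,Zv\rangle\le2\kappa\|v\|_1^2+C\|v\|_1\|v\|_0$. With interpolation we obtain
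$$t\frac d{dt}\|u\|_k^2\le2k\kappa\|u\|_k^2+C\|u\|_k\|u\|_{k-1}\le(2k\kappa+1)\|u\|_k^2+C'\|u\|_0^2 .$$
This gives the second claim. ∎

### 4.3 The projection $P^{\rm out}$ is splitting

Let $U(t)=U(t,t_0)$. Then $\partial_t(U^*\Pi U)=U^*RU$ is integrable in norm. So
$$P^{\rm out}=\lim_{t\to\infty}U^*\Pi U=\lim_{t\to\infty}U^*PU$$
exists, uniformly in $m$. It is a projection, independent of $L$ and continuous in $m$.

Let $u$ be a solution in its range. Then
$$u=w+z,\qquad w=\Pi u,\qquad z(t)=\int_t^\infty U(t,t')R(t')u(t')\,dt' .$$
Fix $n$ and take $L$ large. By Lemma 4, $z$ is continuous with values in $\mathfrak h^n$. Since $\partial_t^ju\in\mathfrak h^{-j}$ and $i\partial_tz=Hz-iRu$, both $Ru$ and $z$ are $C^n$ with values in $\mathfrak h$.

Let $X(t)$ be a norm-smooth family of bounded operators, compactly supported in $t>t_0$. For $\omega\ge1$ put
$$\mathcal J[X]=\int e^{-i\omega t}Xw\,dt,\qquad X'=X(\omega+E)^{-1}.$$
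The family $X'$ and all its time derivatives are $O(\omega^{-1})$. By (5) and integration by parts,
$$\mathcal J[X]=-\mathcal J[i\partial_tX'+X'B]-i\int e^{-i\omega t}X'Ru\,dt .$$
The last integral is $O(\omega^{-n})$. Iterating $n$ times gives $\mathcal J[X]=O(\omega^{-n})$.

The contribution of $z$ is also $O(\omega^{-n})$. Hence $\int e^{-i\omega t}Xu\,dt$ decays rapidly in $\mathfrak h$ as $\omega\to+\infty$. Taking for $X$ a cutoff function shows that, over $t>t_0$, $\mathrm{WF}(u)$ contains no covector with $\zeta(\partial_t)>0$. The wave front set of a solution is a union of null bicharacteristics, so $\mathrm{WF}(u)\subset\mathcal N^+$ on all of $M$.

The same argument with $1-\Pi$ and $\omega\to-\infty$ applies to $\ker P^{\rm out}$.

### 4.4 Escape in proper time

Fix $\kappa'\in(\kappa,1)$ and put $\delta=(1-\kappa')/3$.

**Proposition 5.** *For a family $u$ in $\mathscr H^\infty$ and large $T$, in the norm of $L^2(\mathbb R_s;\mathfrak h)$,*
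$$\big\|1_{s\le T^{2\delta}}\,\widehat{\Pi u}(T)\big\|+\big\|1_{s\ge-T^{2\delta}}\,\widehat{(1-\Pi)u}(T)\big\|\le C_LT^{1-\delta L}.$$

*Proof.* We treat $w=\Pi u$. The other term is treated in the same way with the signs reversed. The idea is to extend (5) almost analytically to complex masses, where it becomes dissipative.

*Step 1: a monotone generator.* Let $\Lambda=E_{m_L}(t)$ and $F=\chi(t^{-\kappa'}\Lambda)$. Here $\chi:[0,\infty)\to[0,1]$ is continuous, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. By Lemma 4, $\|Fw\|\le C_kt^{1/2-k(\kappa'-\kappa)}$ for all $k$. So with $K=E+B+mF$, equation (5) becomes
$$i\partial_tw=Kw+O(t^{-L-1}).\tag{6}$$
We have $\Lambda^{-1}+F\ge t^{-\kappa'}/2$ and $\|\partial_m^jB\|=O(t^{-1})$. Lemma 2 then gives, for large $t$,
$$\partial_mK\ge c(\Lambda^{-1}+t^{-\kappa'}),\qquad \pm\partial_m^jK\le C_j(\Lambda^{-1}+t^{-1})\quad(j\ge2).\tag{7}$$

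*Step 2: complex masses.* Put $T_1=T^\delta$ and $\mu_0=T^{-2\delta}$. For $0\le\mu\le\mu_0$, define $w^\mu$ on $[T_1,T]$ by
$$i\partial_tw^\mu=K^\mu w^\mu,\qquad K^\mu=\sum_{j=0}^L\frac{(-i\mu)^j}{j!}\partial_m^jK,\qquad w^\mu(T_1)=\sum_{j=0}^L\frac{(-i\mu)^j}{j!}\partial_m^jw(T_1).$$
The smooth self-adjoint family $\Lambda(t)$ has constant domain, so it has a unitary propagator. The operator $K^\mu-\Lambda$ is bounded, continuous in $t$ and smooth in $(m,\mu)$. Hence $w^\mu$ exists, is smooth in $(m,\mu)$, and is compactly supported in $m\in I$.

Duhamel's formula gives $\|\partial_m^jw(T_1)\|\le C_jT_1^j$, so $w^\mu(T_1)=O(1)$. By (7), for large $T$,
$$\operatorname{Im}K^\mu\le-\tfrac c2\,\mu\,t^{-\kappa'}.$$
So the forward evolution is contractive, and $\|w^{\mu_0}(T)\|\le Ce^{-c'T^\delta}$. By (6), $\|w^0(T)-w(T)\|\le CT^{-\delta L}$.

Let $\bar\partial=\partial_\mu+i\partial_m$. The Taylor sums telescope, so $\bar\partial K^\mu=O(\mu^L)$ and $\bar\partial w^\mu(T_1)=O(\mu^LT_1^{L+1})$. Duhamel's formula then gives $\|\bar\partial w^\mu(T)\|\le CT^{1-\delta L}$.

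*Step 3: conclusion.* At time $T$ we have $\partial_\mu(e^{\mu s}\widehat{w^\mu})=e^{\mu s}\widehat{\bar\partial w^\mu}$. Therefore
$$\widehat{w^0}=e^{\mu_0s}\widehat{w^{\mu_0}}-\int_0^{\mu_0}e^{\mu s}\,\widehat{\bar\partial w^\mu}\,d\mu .$$
For $s\le T^{2\delta}$ we have $e^{\mu s}\le e$. Plancherel's theorem and Step 2 finish the proof. ∎

Since $L$ is arbitrary, $\|1_{|s|\le T^{2\delta}}\hat u(T)\|$ decays rapidly. Choose $\vartheta\in C_c^\infty(\mathbb R)$ equal to $1$ on $I$. Then
$$\mathfrak pu(T)=\int\overline{\hat\vartheta(s)}\,\hat u(T,s)\,ds$$
also decays rapidly in $\mathfrak h$. Proposition 5 further shows that $\Theta_T\to P^{\rm out}$ weakly.

Reversing time replaces $H$ by $-H$. This preserves $E$ and $G$ and exchanges $P$ with $1-P$. So $P^{\rm in}$ exists and is splitting, $\mathfrak pu(-T)$ decays rapidly, and $\Theta_{-T}\to1-P^{\rm in}$ weakly.

The integrand of $q$ is therefore in $L^1(M)$, and (3) gives (2) with $S_m=P_m^{\rm in}+P_m^{\rm out}-1$. Lemma 1(a),(b) completes the proof of Theorem B. ∎

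### 4.5 Large potentials in Minkowski space

**Corollary 6.** *In Minkowski space, suppose that $|\mathcal B(t)|_{C^2}\le C(1+|t|)^{-2-\varepsilon}$ and $\int|\partial_t^p\mathcal B(t)|_{C^0}\,dt<\infty$ for all $p$. Then the FP state is Hadamard.*

*Proof.* SMOP holds by [FMR]. Let $H^0$ be the free Hamiltonian. Every solution has the form
$$u(t)=Z(t)e^{-itH^0}f,\qquad Z(t)=\lim_{\tau\to\infty}U(t,t+\tau)e^{-i\tau H^0}.$$
The Dyson series for the unitary $Z(t)$ depends on $t$ only through $\mathcal B(t+\cdot)$. So $Z$ is norm-smooth in $t$, continuous in $m$, and tends to $1$ uniformly in $m$ as $t\to\infty$.

Let $P^{\rm out}$ act on $f$ as $1_{(0,\infty)}(H^0)$. Integration by parts with $(\omega+|H^0|)^{-1}$, as in §4.3, shows that $P^{\rm out}$ is splitting. The free case of §4.4 and $Z\to1$ give $\Theta_T\to P^{\rm out}$ weakly. Argue likewise in the past, and apply (3) and Lemma 1. ∎

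## 5. Proof of Theorem C

We have $N^{-2}|\nabla N|=|\cos r|$. For $m>1/2$, Theorem B gives $S_m=\operatorname{sgn}H_m$.

By Rellich's theorem [Ka, Thm. VII.3.9], $H_m$ has an orthonormal basis of eigenvectors $e_j(m)$ with eigenvalues $E_j(m)$, all real analytic in $m\in\mathbb R$. No $E_j$ is constant, because the identity in (4) forces $|E_j(m)|\to\infty$ as $m\to\infty$.

Consider families $a(m)e^{-itE_j(m)}e_j(m)$, with $a\in C_c^\infty(I)$ supported in an interval on which $E_j'\ne0$. They span a dense subspace of $\mathscr H$. By nonstationary phase, their Fourier transforms concentrate on the half-line $s\,tE_j'>0$ as $|t|\to\infty$. So (3) converges to (2), with
$$S_me_j(m)=\operatorname{sgn}(E_j'(m))\,e_j(m).$$
This family is strongly continuous outside the countable set where some $E_j'$ vanishes.

Fix $m<1/2$. By Lemma 1(c), it suffices to find infinitely many $j$ with $E_j(m)>0$ and $E_j'(m)<0$. Indeed, $Q_m-1_{(0,\infty)}(H_m)$ is then not compact, whereas $1_{(0,\infty)}(H_m)-1_{[0,\infty)}(D)$ is compact.

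Put $W=2-\cos r$. On spinors $e^{iky_1}e(r)$ with $k\in\mathbb N$,
$$H_m=-i\alpha_1\partial_r+kW\alpha_2+mN\beta,$$
where $\alpha_1,\alpha_2,\beta$ are anticommuting Hermitian involutions. The involution $-i\alpha_1\beta\alpha_2$ commutes with $H_m$. Restrict to its $-1$ eigenspace, where
$$G=2mN^2-N'\alpha_2 .$$
We may choose the basis $e_j$ compatibly with these invariant subspaces.

A spinor with $\alpha_2=1$, localized at scale $k^{-1/2}$ near $r=0$, is a quasimode for the value $k$ with error $O(k^{1/2})$. So for each large $k$ this sector contains some $e=e_j(m)$ with $E_j=k+o(k)$. It satisfies
$$k^{-2}\|e'\|^2+\|We\|^2=k^{-2}\|H_me\|^2+o(1)=1+o(1).$$
Since $W\ge1$, with equality only at $r=0$, the vector $e$ concentrates at $r=0$ and $\|e'\|=o(k)$. The eigenvalue equation then gives $\|\alpha_2e-e\|\to0$. Hence
$$2E_jE_j'=\langle e,Ge\rangle\longrightarrow2mN(0)^2-N'(0)=\frac{2m-1}4<0.\qquad∎$$

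## 6. Proof of Theorem D

For parts 1 and 2 we may assume that $\Omega=x:=|\eta-\eta_\pm|$ near $\mathscr I^\pm$. To arrange this, take the geodesic boundary defining functions of [GL], join them by a temporal function, rescale the conformal metric, and follow the normal flow. Condition (R) is unaffected.

The Dirac equation now reads
$$i\partial_\eta u=(D_\eta+m\Omega^{-1}\beta)u .$$
Let $U(\eta)$ be its propagator from an interior time $\eta_0$. Let $W(\eta)$ be the massless propagator, which extends to $W_\pm=W(\eta_\pm)$.

Near the boundary, $D_\eta^2$ commutes with the Hamiltonian, so $\partial_\eta\|D_\eta u\|^2=\langle u,\partial_\eta(D_\eta^2)u\rangle$. By Gronwall's inequality and duality, the propagators between any two times are uniformly bounded on the Sobolev spaces $H^{\pm1}(\Sigma)$.

### 6.1 Mass oscillation

Near $\mathscr I^\pm$ use the time $t=\mp\log x$. The lapse is then $1$ and the Hamiltonian is $e^{-|t|}D_\eta+m\beta$. For families in $\mathscr H^\infty$, Duhamel's formula gives $\|\partial_m^ju\|_{H^1}=O(|t|^j)$. So $\partial_t(e^{itm\beta}u)$ and all its $m$-derivatives decay exponentially in $\mathfrak h$. Hence
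$$u_m(t)=e^{-itm\beta}u^\pm_m+O(e^{-|t|}),\qquad u^\pm\in C_c^\infty(I;\mathfrak h).$$
It follows that $\mathfrak pu$ decays rapidly, and that the components $\beta=\pm1$ of $\hat u$ travel along $s=\pm t$. By (3), SMOP holds with
$$S_m=\tfrac12(\epsilon_++\epsilon_-),\qquad \epsilon_\pm=\operatorname*{w-lim}_{\eta\to\eta_\pm}U(\eta)^*\beta\,U(\eta).$$
The matrix elements are continuous in $m$. This proves part 1.

### 6.2 The signature operator at high frequency

Call a family $(f_\lambda)_{\lambda\ge1}$ *scaled* if $\|f_\lambda\|_{H^{\pm1}}=O(\lambda^{\pm1})$. Write $X\approx Y$ if $\langle f'_\lambda,(X-Y)f_\lambda\rangle\to0$ for all scaled $f,f'$. We use three properties of this relation:

- Compact operators are $\approx0$.
- The relation is preserved under multiplication by operators bounded on $H^{\pm1}$.
- A classical pseudodifferential operator of order zero that is $\approx0$ has zero principal symbol. To see this, test on $e^{i\lambda y\cdot\xi}\varphi(y)$.

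Put $\sigma_\eta=\operatorname{sgn}D_\eta$, with $\operatorname{sgn}0=1$, and put $P^\pm_\eta=\frac12(1\pm\sigma_\eta)$. We use Egorov's theorem for the massless evolution $\mathsf W$ from $\eta'$ to $\eta$ [Ta, Chs. VIII–IX; BSt]. For scalar symbols $b$ homogeneous of degree zero, it states that
$$\mathsf W^*\,\mathrm{Op}(b)P_\eta^\pm\,\mathsf W=\mathrm{Op}(b\circ\Phi^\pm)P^\pm_{\eta'}\quad\text{modulo compact operators},\tag{8}$$
where $\Phi^\pm$ is the Hamiltonian flow of $\pm|\xi|_{h}$ from $\eta'$ to $\eta$.

**Proposition 7.** *We have*
$$S_m\approx\tanh(\pi m)\,\sigma_{\eta_0}+\frac{W_+^*\beta W_++W_-^*\beta W_-}{2\cosh(\pi m)} .$$

*Proof.* We compute $\epsilon_+$, labelling times by $x=\eta_+-\eta$.

*Away from the boundary the mass is negligible.* Put $Y=\frac m2\Omega^{-1}D_\eta(1+D_\eta^2)^{-1}\beta$. Then
$$\partial_\eta\big(W^*(1+Y)U\big)=W^*\big(i[D_\eta,Y]-im\Omega^{-1}\beta+\partial_\eta Y-imY\Omega^{-1}\beta\big)U .$$
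The terms of order zero cancel, because $D_\eta$ anticommutes with $\beta$. As maps $H^{-1}\to L^2$, the bracket is $O(x^{-2})$ and $Y$ is $O(x^{-1})$. So
$$\|(U-W)(x)f\|\le Cx^{-1}\|f\|_{H^{-1}}.$$

*Near the boundary the metric can be frozen.* Let $D_+=D_{\eta_+}$, and let $V(x,x_1)$ be the propagator of $\partial_xv=i(D_++m\beta/x)v$. Since $D_\eta-D_+=O(x)$ as a map $H^1\to L^2$, replacing $D_\eta$ by $D_+$ on $(0,x_1]$ changes either propagator by $O(x_1^2)$ in this norm.

Take $f$ scaled and $x_1=\lambda^{-2/3}$. The two estimates give, uniformly for $x<x_1$,
$$U(x)f_\lambda=V(x,x_1)\,e^{ix_1D_+}W_+f_\lambda+O(\lambda^{-1/3}).\tag{9}$$

*The frozen equation is solvable.* The eigenspace $|D_+|=\nu>0$ is a sum of copies of $\mathbb C^2$ on which
$$\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma:=\sigma_{\eta_+}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
With $z=\nu x$ the equation is $\partial_zv=i(\sigma+m\beta/z)v$. The Bessel recurrences show that
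$$v(z)=\sqrt{\pi z/2}\,\big(J_{im-1/2}(z),\ iJ_{im+1/2}(z)\big)$$
is a solution. Its second component tends to $0$ as $z\to0$. So the traceless Hermitian involution
$$\lim_{x\to0}e^{-ix_1D_+}V(x,x_1)^*\beta\,V(x,x_1)e^{ix_1D_+}$$
has the $+1$ eigenvector $e^{-iz_1\sigma}v(z_1)$, where $z_1=\nu x_1$. By the Bessel asymptotics, this vector tends to $(\cosh\frac{\pi m}2,\sinh\frac{\pi m}2)$ as $z_1\to\infty$. The involution therefore tends to $\tanh(\pi m)\sigma+\beta/\cosh(\pi m)$.

The part of $W_+f_\lambda$ with $\nu\le\lambda^{5/6}$ has norm $O(\lambda^{-1/6})$. On the remaining part, $z_1\ge\lambda^{1/6}$. Hence (9) gives
$$\epsilon_+\approx W_+^*\big(\tanh(\pi m)\,\sigma_{\eta_+}+\beta/\cosh(\pi m)\big)W_+ .$$
At $\mathscr I^-$ the model equation is the complex conjugate one. The limiting matrix is real, so it is the same. Finally, $W_\pm^*\sigma_{\eta_\pm}W_\pm\approx\sigma_{\eta_0}$ by (8). ∎

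### 6.3 The Hadamard property forces refocusing

Suppose that the FP state is Hadamard. By Lemma 1(c), $2Q_m-1-\sigma_{\eta_0}$ is compact. Since $Q_m$ commutes with $S_m$, the operator $S_m-\sigma_{\eta_0}S_m\sigma_{\eta_0}$ is compact.

By (8), the operators $W_\pm^*\beta W_\pm$ anticommute with $\sigma_{\eta_0}$ modulo compact operators. So Proposition 7 shows that their sum is $\approx0$. In terms of $\mathsf W=W_+W_-^*$, this reads
$$\mathsf W^*\beta\,\mathsf W\approx-\beta.\tag{10}$$
In de Sitter space, $\mathsf W=e^{-i\pi D}$ and $D$ has half-integer spectrum. There (10) holds exactly, in agreement with [DFMR].

For a scalar symbol $b$, (10) gives
$$[\beta,\mathsf W^*\mathrm{Op}(b)\mathsf W]\approx-\mathsf W^*[\beta,\mathrm{Op}(b)]\mathsf W\approx0 .$$
By (8), the left side equals $\mathrm{Op}(b\circ\Phi^+-b\circ\Phi^-)\beta\sigma_{\eta_-}$ modulo compact operators. Hence $\Phi^+=\Phi^-$ on the cosphere bundle. Since $\Phi^-=\iota\Phi^+\iota$ with $\iota(y,\xi)=(y,-\xi)$, this is condition (R). Part 2 follows.

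### 6.4 Refocusing is not generic

Condition (R) is closed, by continuous dependence of geodesics on the metric. Suppose it holds, and take two opposite rays $\gamma_1,\gamma_2$ from a point of $\mathscr I^-$. They are disjoint over some short compact interval of interior times. Over that interval, interpolate from $\gamma_1$ to a nearby light ray with a different endpoint on $\mathscr I^+$.

The new curve is an unparametrized null geodesic of $d\eta^2-e^{2\varphi}h_\eta$ for a suitable $\varphi$. Indeed, the null condition prescribes $\varphi$ along the curve, and the two remaining geodesic equations prescribe its two spatial derivatives orthogonal to the curve. These data vanish outside the interpolation interval, and they tend to $0$ in $C^\infty$ as the nearby ray tends to $\gamma_1$. So $\varphi$ can be taken arbitrarily small and supported away from $\gamma_2$. For the new metric (R) fails. This proves part 3.

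### 6.5 Rigidity

Galloway's rigidity theorem (see [GaS]) assumes a null line, which (R) does not directly provide. We instead combine the Raychaudhuri equation with the support function of the light cone at $\mathscr I^+$. Here $o(1)$ denotes quantities that tend to zero, uniformly over all rays, as $(h,\Omega)$ tends to the de Sitter data. Matrix norms are Hilbert–Schmidt norms.

*The support function.* Fix $p\in\mathscr I^-$. For a unit vector $v\in T_p\mathscr I^-$, let $\gamma_v(\tau)$, $0\le\tau\le\tau_v$, be the null geodesic of $d\eta^2-h_\eta$ with initial velocity $\partial_\eta+v$. Use round normal coordinates on $\mathscr I^+$, centred at the antipode of $p$. Let $y(v)\in\mathbb R^3$ be the endpoint. Let $n(v)\in S^2$ be the covector dual to the final spatial velocity, normalized in the Euclidean norm.

In de Sitter space $n(v)=-v$. So $v\mapsto n$ is a diffeomorphism, and we may regard $y$ as a function of $n$. The Gauss lemma gives $n\cdot dy=0$. With $f=n\cdot y$ we get $y=fn+\nabla f$, and
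$$A:=\frac{dy}{dn}=\nabla^2f+f\,\mathrm{Id}\quad\text{on }T_nS^2 .$$
By (R), $f$ is odd. Hence $\operatorname{tr}A$ is odd and $|A|$ is even.

*The area inequality.* Let $\bar J(\tau)$ be the Jacobi matrix along $\gamma_v$, in a parallel orthonormal frame of the screen $\dot\gamma^\perp/\dot\gamma$, with $\bar J(0)=0$ and $\bar J'(0)=\mathrm{Id}$. It is $C^1$-close to $\sin\tau\cdot\mathrm{Id}$. The matrix $C=\bar J(\tau_v)=o(1)$ represents $dy/dv$. So in a suitable orthonormal basis, $C=-A+o(1)|A|$. Furthermore,
$$\bar J(\tau_v-x)=C+\sin x\cdot\mathrm{Id}+o(1)x,\qquad\Omega(\gamma_v(\tau_v-x))=\sin x+o(1)x .$$
Together with the analogous expansion at $\tau=0$, this shows that $\bar J$ is invertible at all interior parameters $\tau\le\tau_v-4|C|$.

The matrix $J=\bar J/\Omega$ is a Jacobi matrix for $g$, with affine parameter $d\varsigma=\Omega^{-2}d\tau$. It extends smoothly to $\tau=0$ with $J(0)=\mathrm{Id}$. So the symmetric matrix $\chi=(dJ/d\varsigma)J^{-1}$ tends to $0$ there. It satisfies
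$$\frac{d\chi}{d\varsigma}+\chi^2+\mathcal R=0,\tag{11}$$
where $\mathcal R$ is the tidal curvature and $\operatorname{tr}\mathcal R=\mathrm{Ric}(\dot\gamma,\dot\gamma)\ge0$. Hence $\operatorname{tr}\chi\le0$, and $\det J\le1$ as long as $J$ is invertible.

If $C\ne0$, evaluate this at $x=4|C|$:
$$\det\Big(\mathrm{Id}+\frac C{4|C|}\Big)\le1+o(1).$$
Since $|\det C|\le|C|^2/2$, we obtain $\operatorname{tr}C\le(\frac18+o(1))|C|$. This also holds if $C=0$. So in a small enough neighbourhood of de Sitter space, $-\operatorname{tr}A\le|A|/4$ on $S^2$. By oddness,
$$|\operatorname{tr}A|\le|A|/4 .$$

*Conclusion.* Expand $f=\sum f_l$ in spherical harmonics, with $\lambda_l=l(l+1)$. Bochner's formula gives
$$\int|A|^2=\sum(\lambda_l-1)(\lambda_l-2)\|f_l\|^2\le\frac54\sum(\lambda_l-2)^2\|f_l\|^2=\frac54\int(\operatorname{tr}A)^2\le\frac5{64}\int|A|^2 .$$
So $A=0$, and $C=0$ along every ray from $p$.

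Then $J$ is smooth and invertible on all of $[0,\tau_v]$, and $\chi\to0$ at both ends. Integrating the trace of (11) gives $\chi\equiv0$, and hence $\mathcal R\equiv0$. Every null geodesic starts on $\mathscr I^-$. So $g(\mathrm{Riem}(e,\ell)\ell,e)=0$ whenever $\ell$ is null and $e\perp\ell$. By [ON, Prop. 8.28] and Schur's lemma, $g$ has constant curvature. This proves part 4. ∎
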